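\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo2}{Theorem (Classification in torsion-free rank at most one)}
\newtheorem*{corl1}{Corollary}

\title[Abelian Schur groups of rank at most one]{Classification of abelian Schur groups\\ of torsion-free rank at most one}
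\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group, finite or not, is a \emph{Schur} group if the basic sets of every Schur ring over it are the suborbits of a permutation group containing the right translations. Ryabov has recently completed the classification of finite abelian Schur groups. We extend it to all abelian groups of torsion-free rank at most one. In particular, the direct product of the infinite cyclic group and a finite abelian group $T$ is a Schur group exactly when $T$ is cyclic of order $p^k$, $2p^k$, $pq$, or $2pq$ for primes $p$ and $q$, or elementary abelian of order $4$, $8$, $9$, or $16$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with identity $e$. Consider a partition of $G$ into finite sets which has $\{e\}$ as a class and is preserved by inversion. If the sums of the classes span a subring of $\ZZ G$, then this subring is an \emph{$S$-ring} (\emph{Schur ring}) over $G$ and the classes are its \emph{basic sets}. The $S$-ring is \emph{schurian} if its basic sets are the orbits of the stabilizer of $e$ in a subgroup of $\sym(G)$ containing the right translations. If all $S$-rings over $G$ are schurian, then $G$ is a \emph{Schur} group.

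P\"oschel~\cite{Po} asked in 1974 which finite groups are Schur groups. Evdokimov, Kov\'acs, and Ponomarenko answered this for cyclic groups~\cite{EKP1} and reduced the abelian case to a list of candidates~\cite{EKP2}. Several families of candidates were treated in~\cite{MP,PR,Ry0}, and Ryabov~\cite{Ry1,Ry2} finished the classification of finite abelian Schur groups.

The systematic study of $S$-rings over infinite groups is more recent. We write $C_n$, $E_n$, $C_\infty$, and $C_{p^\infty}$ for the cyclic, elementary abelian, infinite cyclic, and quasicyclic groups. Bastian, Brewer, Humphries, Misseldine, and Thompson~\cite{BBHMT} described the $S$-rings over torsion-free locally cyclic groups and over $C_\infty\times C_2$. Descriptions over $C_\infty\times C_3$, over $C_\infty\times C_p$ for certain other primes $p$, and over $C_\infty\times C_\infty$ were given in~\cite{CH}, \cite{BM}, and~\cite{CHW}, respectively. Our main results decide whether $C_\infty\times T$ is a Schur group for every finite abelian group $T$.

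\begin{theo}\label{main1}
Let $T$ be one of the groups
$$C_{2^k},\quad C_{2p^k},\quad C_{4p},\quad C_{2pq},\quad E_9,\quad E_{16},$$
where $p$ and $q$ are distinct odd primes and $k\geq 1$. Then $C_\infty\times T$ is a Schur group.
\end{theo}

\begin{theo}\label{main2}
If a finite abelian group $T$ embeds in none of the groups listed in Theorem~\ref{main1}, then $C_\infty\times T$ is not a Schur group.
\end{theo}

Thus $C_\infty$ does not behave like a cyclic group of large prime order $r$. For $T=C_4\times C_2$, $E_4\times C_p$, and $E_9\times C_2$, the group $C_r\times T$ is a Schur group by~\cite{Ry1,Ry2}, while $C_\infty\times T$ is not.

Combining the two theorems with the finite classification, we extend the latter to all abelian groups without a subgroup $C_\infty\times C_\infty$. Finite generation is not assumed.

\begin{theo2}
Let $G$ be an infinite abelian group of torsion-free rank at most one. Then $G$ is a Schur group if and only if one of the following statements holds:
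\begin{enumerate}
\tm{1} $G$ has rank one and its torsion subgroup embeds in $C_{2^\infty}$, $C_2\times C_{p^\infty}$, $C_{4p}$, $C_{2pq}$, $E_9$, or $E_{16}$, where $p$ and $q$ are distinct odd primes;
\tm{2} $G\cong C_{p^\infty}$ or $G\cong C_q\times C_{p^\infty}$, where $p$ and $q$ are distinct primes;
\tm{3} $G\cong C_{2q}\times C_{p^\infty}$ or $G\cong E_4\times C_{p^\infty}$, where $p\neq 2$ and $q$ are distinct primes;
\tm{4} $G$ is isomorphic to $C_2\times C_{2^\infty}$, $C_3\times C_{3^\infty}$, or $C_6\times C_{3^\infty}$.
\end{enumerate}
\end{theo2}

\begin{corl1}
The group $C_\infty\times C_n$ is a Schur group if and only if $n\in\{p^k,2p^k,pq,2pq\}$ for some primes $p$, $q$ and some $k\geq 0$.
\end{corl1}

Groups of torsion-free rank at least two are not treated here.

The idea of the proof of Theorem~\ref{main1} is as follows. An $S$-ring over $C_\infty\times T$ partitions the cosets of $T$ in a periodic way. We show that it is enough to extend automorphisms from $T$ to a single coset whose order modulo the period is a prime power. We then describe the partitions which can occur on such a coset. No computation is used beyond that contained in the cited results on finite groups.

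Section~2 collects known facts. The reduction to a single coset is made in Section~3. The possible partitions are studied in Section~4 for cyclic groups and in Section~5 for elementary abelian ones. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~6 and~7, and the classification is deduced in Section~8.

\section{Preliminaries}

All underlying groups are abelian, and an $S$-ring is identified with its complex span. The sum of a finite set $X$ is $\un{X}$. For $v=\sum v_xx$, put $v^*=\sum\overline{v_x}x^{-1}$. The coefficientwise product is denoted by $\circ$. For a finite subgroup $M$, put $\ve_M=\un{M}/|M|$. For a set $O$ of characters of a finite group, $\ve_O$ is the sum of the corresponding primitive idempotents.

A \emph{partition module} is a subspace $V\subseteq\CC G$ spanned by the sums of the classes of a partition of $G$ into finite sets. A \emph{$V$-set} is a union of classes. The elements entering a given $v\in V$ with a given coefficient form a $V$-set. We say that $V$ is \emph{$Q$-invariant outside $Y$} if, for every $x\notin Y$, the coset $xQ$ lies in one class. The largest subgroup under which all classes are invariant is the \emph{radical} $\rad(V)$.

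A \emph{multiplier} of a finite group is an automorphism $x\mapsto x^m$. The $S$-ring whose basic sets are the orbits of a group $K$ of automorphisms is \emph{cyclotomic} and is denoted by $\cyc(K)$. An $S$-ring is \emph{trivial} if it has at most two basic sets. A section is \emph{thin} if its basic sets are singletons. An $S$-ring $\cA$ over a finite cyclic group is \emph{dense} if every subgroup is an $\cA$-subgroup.

We use the following standard facts without reference; see~\cite[Chapter~IV]{Wi}, \cite[Sections~2--4]{Ry1}, and~\cite{BBHMT}. The group generated by a finite nonempty $\cA$-set and the radical of this set are $\cA$-subgroups. If $X$ is a basic set and $Y$ is an $\cA$-set, then $|X\cap xY|$ is the same for all $x\in X$. The congruence $\un{X}^p\equiv\sum_{x\in X}x^p\pmod p$ yields Schur's two theorems: multipliers permute the basic sets, and if $Z$ is the only subgroup of prime order $p$, then
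$$X^{[p]}=\{x^p:~x\in X,~xZ\nsubseteq X\}$$
is an $\cA$-set. An \emph{algebraic isomorphism} is a bijection between basic sets which preserves the structure constants. It preserves cardinalities and $\cA$-subgroups and commutes with multipliers. The fixed elements of an algebraic automorphism $\tau$ of finite order form an $S$-ring $\cA^\tau$. We also use the duality of $S$-rings over finite abelian groups.

Let $S\leq U\leq G$ with $S$ finite. Two $S$-rings over $U$ and $G/S$ which agree on $U/S$ are induced by a unique $S$-ring which is $S$-invariant outside $U$, their \emph{generalized wreath product}. If an $S$-ring is $S$-invariant outside $U$, then multiplying one coset $xU\neq U$ by an element of $S$ and fixing all other points gives an automorphism of it. We call it a \emph{local translation}. For this, $S$ and $U$ need not be unions of basic sets.

We need the finite classification in the following form. Nothing below depends on the groups $E_{16}\times C_p$ with $p\geq5$.

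\begin{lemm}[{\cite{EKP1,EKP2,Ry1,Ry2,Ziv}}]\label{finite}
Every finite abelian Schur group is one of the groups below, where $p$, $q$, $r$ are distinct primes:
\begin{enumerate}
\tm{1} $C_n$ with $n\in\{p^k,pq^k,2pq^k,pqr,2pqr\}$, and $E_n$ with $n\in\{4,8,9,16,27,32\}$;
\tm{2} $C_2\times C_{2^k}$, $C_4\times C_{2p}$, $E_4\times C_{p^k}$, $E_4\times C_{pq}$, $E_{16}\times C_p$ with $p\neq2$;
\tm{3} $C_3\times C_{3^k}$, $C_6\times C_{3^k}$, $E_9\times C_q$, $E_9\times C_{2q}$.
\end{enumerate}
Each of these groups other than $E_{16}\times C_p$, $p\geq5$, is a Schur group.
\end{lemm}

The next lemma is essentially contained in~\cite[Section~6]{EKP2} and~\cite[Section~5]{Ry1}.

\begin{lemm}\label{sylow}
Let $\cD$ be an $S$-ring over a finite group $J\times P$, where $|P|=p$ is a prime not dividing $|J|$. Let $H$ be the largest $\cD$-subgroup of $J$, and let $QP$, $Q\leq J$, be the least $\cD$-subgroup containing $P$. Then:
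\begin{enumerate}
\tm{1} $\cD$ is $P$-invariant outside $HP$ and $QP$-invariant outside $HQP$;
\tm{2} $\cD$ is $(H\cap Q)$-invariant outside $H$;
\tm{3} if $p=2$, the basic sets in $HQP\setminus H$ are the sets $Y(QP\setminus H)$ with $Y\subseteq H$ basic.
\end{enumerate}
\end{lemm}

\begin{proof}
Every set $X^{[p]}$ is a $\cD$-set in $J$ and so lies in $H$. This gives (1), and (2) is dual to the second part of (1). In (3), we may therefore assume that $H\cap Q=1$. Then $\cD_{QP}$ is primitive, and so trivial by~\cite[Theorem~25.4]{Wi}. Hence a basic set $X\subseteq HQP\setminus H$ meets $Hr$, where $P=\gen r$. Let $Y$ be its projection to $H$. As $X^{[2]}=\{h^2:h\in H,~hr\in X\}$ is a $\cD$-set, we have $Yr\subseteq X$. So $X$ is determined by $Y$.
\end{proof}

\begin{lemm}[{\cite{Po,LM}; see also~\cite[Section~6]{Ry1}}]\label{pgroup}
Let $\cD$ be an $S$-ring over a nontrivial cyclic $p$-group, $S$ its least nontrivial $\cD$-subgroup, and $U$ the group generated by $S$ and the basic sets which are not $S$-invariant. Then either $U=S$ and $\cD_S$ is trivial, or $|S|=p$ and $\cD_U=\cyc(K)$. In the latter case, $|K|$ divides $p-1$ if $p$ is odd, and $K$ is generated by one of the multipliers $1$, $-1$, $|U|/2-1$ if $p=2$.
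\end{lemm}

\begin{lemm}\label{dense}
A dense $S$-ring $\cD$ over a cyclic group of order dividing $pq$ or $4p$, where $p\neq q$ are odd primes, equals $\cyc(K)$ for a unique $K$. Every algebraic automorphism $\tau$ of $\cD$ with $\tau^2=1$ is induced by a multiplier.
\end{lemm}

\begin{proof}
The basic sets consisting of generators are the orbits of a unique group $K$ of multipliers. Any other basic set consists of one element of order at most $2$, or is obtained from one of these orbits by projecting to a Sylow subgroup and possibly multiplying by the involution. So $\cD=\cyc(K)$. Likewise $\cD^\tau=\cyc(K')$ with $|K':K|\leq2$, and $\tau$ is induced by an element of $K'$.
\end{proof}

For finite groups, the following lemma is a special case of~\cite[Corollary~5.7]{EP}.

\begin{lemm}\label{glue}
Let $S\leq U$ be $\cA$-subgroups of $G$ such that $S$ is finite and $\cA$ is $S$-invariant outside $U$. Suppose that $\cA_U$ and $\cA_{G/S}$ are schurian and that, for some $x\in U/S$, only the identity automorphism of $\cA_{U/S}$ fixes $e$ and $x$. Then $\cA$ is schurian.
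\end{lemm}

\begin{proof}
The stabilizers of $e$ in $\aut(\cA_U)$ and $\aut(\cA_{G/S})$ are transitive on the basic set of $x$. So each of them induces the whole stabilizer of $e$ in $\aut(\cA_{U/S})$. Hence every automorphism of $\cA_{G/S}$ can be lifted on each $U$-coset separately, which gives an automorphism of $\cA$. Every automorphism of $\cA_U$ fixing $e$ is the restriction of such a lift. The lifts and the local translations give the required orbits.
\end{proof}

Let $\cA$ be an $S$-ring over $G=\gen g\times T$, where $g$ has infinite order and $T$ is finite. By~\cite{BBHMT}, $T$ is an $\cA$-subgroup, and $\cA_{G/T}$ is either the group ring or $\cyc(\{\pm1\})$. In the latter case, we call $\cA$ \emph{reversing}.

\begin{lemm}\label{local}
An abelian group $G$ of torsion-free rank at most one is a Schur group if and only if all its finitely generated subgroups are.
\end{lemm}

\begin{proof}
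Let $\cA$ be an $S$-ring over a finitely generated subgroup with torsion subgroup $T$. It extends to $G$ as a generalized wreath product with the group ring of $G/T$ or, if $\cA$ is reversing, with the $S$-ring $\cyc(\{\pm1\})$ over $G/T$. If the extension is schurian, then so is $\cA$.

Conversely, let $\cA$ be an $S$-ring over $G$, and let $x$, $y$ lie in one basic set. The product of the groups $\sym(X)$ over all basic sets $X$ is compact. For a finitely generated $\cA$-subgroup $U\ni x$, its elements which take $x$ to $y$ and induce an automorphism of $\cA_U$ form a nonempty closed set. These sets have the finite intersection property, so they have a common element. It is an automorphism of $\cA$.
\end{proof}

\section{$S$-rings over $C_\infty\times T$}

In this section, $\cA$ is an $S$-ring over $G=\gen g\times T$, where $g$ has infinite order and $T$ is finite.

\subsection{Periodicity}

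For a basic set $X$ and $n\neq0$, put $X_n=\{t\in T:g^nt\in X\}$. The nonempty sets $X_n$ span a partition module $V_n\subseteq\CC T$. If $\cA$ is reversing, define linear maps $\tau\colon V_n\to V_{-n}$ by $\tau(\un{X_n})=\un{X_{-n}}$. Otherwise, all statements about $\tau$ are to be omitted, and $\cB^\tau$ below means $\cB$.

The spaces $V_n$ are $\cA_T$-modules with $V_n^*=V_{-n}$, and $\tau$ is $\cA_T$-linear and commutes with $*$. Restricting a product of two basic sets to the cosets $g^{\pm(n+m)}T$, we obtain
\begin{equation}\label{graded}
vw\in V_{n+m},\quad \tau(vw)=\tau(v)\tau(w)\qquad(v\in V_n,~w\in V_m,~n+m\neq0).
\end{equation}
We identify $\CC[T/L]$ with the space of $L$-invariant elements of $\CC T$.

\begin{lemm}\label{idem}
If a partition module $V\subseteq\CC T$ contains a nonzero idempotent $\ve$ acting identically on $V$, then $M=\rad(V)$ is a class and $\ve=\ve_M$.
\end{lemm}

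\begin{proof}
Let $\ve=\ve_O$, and let $M$ be the common kernel of the characters in $O$. All classes are $M$-invariant, and $M$ is the set of elements with coefficient $|O|/|T|$ in $\ve$. So $M$ is a class and $M=\rad(V)$. Hence $\ve_M=\ve_M\ve=\ve$.
\end{proof}

\begin{lemm}\label{period}
There are an $\cA$-subgroup $L\leq T$, an $S$-ring $\cB$ over $T/L$, and $N\geq1$ with the following properties. Every $V_n$ is $L$-invariant, $V_n$ and $\tau|_{V_n}$ depend only on $n$ modulo $N$, $V_N=\cB$, and $\cA_{T/L}=\cB^\tau$.
\end{lemm}

\begin{proof}
Put $\cB=\sum_{n\neq0}V_nV_{-n}$. In a product $V_nV_{-n}V_m$, the factors can be ordered so that Eq.~\eqref{graded} applies twice. So $\cB V_m\subseteq V_m$. Thus $\cB$ is an algebra closed under $*$, and it has a basis of orthogonal idempotents $\ve_O$. Since $vv^*\in\cB$ for $v\in V_n$, we have $V_n=\bigoplus_OV_n\ve_O$. If $u,v\in V_n\ve_O$ and $u\neq0$, then $uu^*$ is a nonzero multiple of $\ve_O$, and $vu^*$ is a multiple of $\ve_O$. Therefore $\dim V_n\ve_O\leq1$.

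Let $m\equiv1\pmod{|T|}$ be a prime. Reducing $\un X^m$ modulo $m$, we see that $V_n\subseteq V_{mn}$. If $0\neq u\in V_n\ve_O$, then $u$ and $u^m$ both lie in $V_{mn}\ve_O$. So $u^{m-1}$ is a nonzero multiple of $\ve_O$, and $\ve_O\in V_{(m-1)n}$. It follows that there is $N$ such that $V_k=\cB$ for all nonzero multiples $k$ of $N$. By Lemma~\ref{idem}, $\cB$ is an $S$-ring over $T/L$, where $L=\rad(\cB)$.

The map $\tau$ takes the class $L$ of $V_N$ to a coset of $L$. Replacing $N$ by $N|T|$, we may assume that it fixes $\un L$. Now the periodicity follows from Eq.~\eqref{graded}. The group $L$ is the radical of the basic set containing $g^N$, and $\cA_T\un L\subseteq\cB^\tau$. Conversely, let $v\in\cB$. In the reversing case, the restriction of $(g^Nv+g^{-N}\tau(v))(g^N+g^{-N})\ve_L$ to $T$ is $v+\tau(v)$. In the other case, $g^Nv\cdot g^{-N}\ve_L=v$. So $\cB^\tau\subseteq\cA_T$.
\end{proof}

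From now on we put $V_0=\cB$. By periodicity, Eq.~\eqref{graded} then holds for all $n$ and $m$.

\subsection{Twists}

In this subsection, $\cB$ is an arbitrary $S$-ring over a finite group $T$. A \emph{twist} of $\cB$ is a periodic sequence $(V_j)_{j\in\ZZ}$ of partition modules in $\CC T$ such that
$$V_0=\cB,\qquad V_iV_j\subseteq V_{i+j},\qquad V_j^*=V_{-j}.$$
Equivalently, $\cC=\bigoplus_jc^jV_j$ is an $S$-ring over $\gen c\times T$, where the order of $c$ is any period. We refer to the twist by its member $V=V_1$. It is an \emph{$\ell$-twist} if a power of the prime $\ell$ is a period; we then take for $|c|$ a large power of $\ell$. An \emph{isomorphism} of twists is an algebraic isomorphism of the $S$-rings $\cC$ which preserves the grading.

A twist can be \emph{shifted} to $(a^{-j}V_j)$, where $a\in T$ is an $\ell$-element in the case of an $\ell$-twist. It can be restricted to a subgroup which is a $V$-set. It also induces a twist $V_{T/K}$ for every $\cB$-subgroup $K$.

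We call $V$ \emph{ordinary} if $V\subseteq a\cB$ for some $a\in T$, and \emph{exceptional} otherwise. The smallest exceptional twist has the classes $\{e,d\}$ and $\{d^2,d^3\}$ in $C_4=\gen d$.

\begin{lemm}\label{twist}
Let $V$ be a twist with period $N$, and let $M=\rad(V)$.
\begin{enumerate}
\tm{1} Let $\ve_O$ be a primitive idempotent of $\cB$. Then $\dim V_j\ve_O\leq1$, and $F_O=\{j:V_j\ve_O\neq0\}$ is a subgroup of $\ZZ$. For $v\in V$, the number $\chi(v)^N$ is the same for all $\chi\in O$.
\tm{2} $V$ is ordinary if and only if some class is a coset $aM$, and then $V=a\un M\cB$. If $X$ is a nonempty $V$-set, then $K=\gen{XX^{-1}}$ is a $\cB$-subgroup, the coset $XK$ is a $V$-set, and $V_{T/K}$ is a translate of $\cB_{T/K}$.
\end{enumerate}
Suppose further that $V$ is an $\ell$-twist. Write $x=x'x''$, where $x'$ is the $\ell$-part of $x\in T$.
\begin{enumerate}
\tm{3} The multipliers fixing all $\ell$-elements permute the classes. If $\ell\nmid|T|$, then $V=\un M\cB$.
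\tm{4} Let $X$ be a class, and let $Z$ be the only subgroup of $T$ of prime order $p$. If $p\neq\ell$, then $X^{\gen p}=\{x'(x'')^p:x\in X,~xZ\nsubseteq X\}$ is a $V$-set. If $p=\ell$ and $Z$ is a Sylow subgroup, then $X^{\gen\ell}=\{x'':x\in X,~xZ\nsubseteq X\}$ is a $\cB$-set.
\tm{5} Let $P\nleq M$ be a Sylow subgroup of prime order $p\neq\ell$, and let $H$ be the largest $\cB$-subgroup of order prime to $p$. There is an $\ell$-element $a$ such that $aH$ is a $V$-set and $V$ is $P$-invariant outside $aHP$.
\end{enumerate}
\end{lemm}

\begin{proof}
The dimension in (1) is estimated as in Lemma~\ref{period}. The rest of (1) holds because a nonzero element of $V_j\ve_O$ is invertible in $\CC T\ve_O$ and $v^N\in\cB$.

If $a^{-1}V\subseteq\cB$, then $a^{-1}V$ is an ideal of $\cB$, and Lemma~\ref{idem} applies to it. The other assertions of (2) follow from $VV^*\subseteq\cB$ and $\cB V\subseteq V$.

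The first parts of (3) and (4) are Schur's theorems for $\cC$. The second parts are obtained by reducing $\un X^{|c|}\in\cB$ modulo $\ell$. Finally, (5) is Lemma~\ref{sylow}(1) for $\cC$.
\end{proof}

In particular, a twist with trivial radical is exceptional exactly when none of its classes is a singleton. We call a twist $V$ \emph{affine} if the following two conditions hold.
\begin{enumerate}
\tm{A1} If $\theta$ is an isomorphism from $V$ to a twist over $T$, and $\mu\in\aut(T)$ induces $\theta$ on $\cB$, then there is $b\in T$ such that $\theta(v)=b\mu(v)$ for all $v\in V$.
\tm{A2} If $\cB=\cyc(K)$, then the maps $t\mapsto b\mu(t)$, $b\in T$, $\mu\in K$, which fix all classes of $V$ are transitive on each class.
\end{enumerate}
In checking (A1), one may assume that $\mu=1$. By Lemma~\ref{twist}(2), ordinary twists are affine. A twist is affine if it is affine modulo its radical.

Suppose that $V$ is an exceptional $\ell$-twist with trivial radical, and that (A1) holds with $\ell$-elements $b$. The automorphisms $c\mapsto cb$, $t\mapsto\mu(t)$ of $\gen c\times T$ show that the orbits in (A2) span an $\ell$-twist $\widetilde V\supseteq V$ of $\cB$. It is again exceptional with trivial radical, and (A2) says that $\widetilde V=V$.

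\subsection{A sufficient condition of schurity}

We return to the notation of Lemma~\ref{period}. A \emph{level} is an integer $n=N/\ell^j$, where $\ell$ is a prime and $j\geq1$. The sequence $(V_{in})_{i\in\ZZ}$ is an $\ell$-twist of $\cB$, and $\tau$ is an isomorphism from it to $(V_{-in})_{i\in\ZZ}$. We apply the terms ``ordinary'', ``exceptional'', ``affine'', and ``radical'' to levels accordingly.

A permutation $\gamma$ of $T$ \emph{carries} $v\in\CC T$ to $w\in\CC T$ if $v_{yx^{-1}}=w_{\gamma(y)\gamma(x)^{-1}}$ for all $x,y\in T$. This is conjugation of matrices, so it respects sums, products, and $*$. Below, $s\in\{0,1\}$, and $s=1$ is allowed only if $\cA$ is reversing.

A pair $(\gamma,s)$ is \emph{compatible} if $\gamma\in\aut(\cA_T)$, $\gamma(e)=e$, and $\gamma$ carries each $v\in\cB$ to $\tau^s(v)$. A set $\Gamma$ of compatible pairs is \emph{ample} if:
\begin{itemize}
\item the permutations $\gamma$ generate a group transitive on every basic set of $\cA_T$;
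\item those with $s=0$ generate a group transitive on every basic set of $\cB$ in $T/L$;
\item $s=1$ occurs if $\cA$ is reversing.
\end{itemize}
An \emph{$n$-shift} for $(\gamma,s)$ is a pair $(a,b)\in T^2$ such that $\gamma$ carries $a^{-1}v$ to $b^{-1}\tau^s(v)$ for all $v\in V_n$. We say that $\Gamma$ \emph{passes} the level $n$ if every member of $\Gamma$ has an $n$-shift and the following maps generate a group transitive, modulo $L$, on every class of $V_n$:
$$t\mapsto b\gamma(a^{-1}t),\qquad (\gamma,0)\in\Gamma,\quad (a,b)\text{ an $n$-shift for }(\gamma,0).$$
We always include the pair $(1,0)$ in $\Gamma$.

\begin{prop}\label{crit}
If some ample set passes all levels, then $\cA$ is schurian.
\end{prop}

\begin{proof}
Every integer $h$ has a unique expansion $h\equiv\sum_nd_n(h)n\pmod N$ over the levels $n=N/\ell^j$, with digits $0\leq d_n(h)<\ell$. A subgroup $F\ni N$ of $\ZZ$ is generated by $N$ and the levels it contains. If $h'-h\in F$, then $d_n(h')=d_n(h)$ for all levels $n\notin F$.

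Take $(\gamma,s)$ in the ample set, and choose an $n$-shift $(a_n,b_n)$ for every level. Put
$$A(h)=\prod_na_n^{d_n(h)},\qquad B(h)=\prod_nb_n^{d_n(h)},\qquad \widetilde\gamma(g^ht)=g^{(-1)^sh}B(h)\gamma(A(h)^{-1}t).$$
We claim that $\widetilde\gamma\in\aut(\cA)$. Pairs of points inside one coset of $T$ are handled by the condition $\gamma\in\aut(\cA_T)$. For $h\neq h'$, we must show that $(A(h')/A(h),B(h')/B(h))$ is an $(h'-h)$-shift. It suffices to test this on each nonzero space $V_{h'-h}\ve_O$. Then $h'-h\in F_O$, so $k_n=d_n(h')-d_n(h)$ vanishes for $n\notin F_O$. For a level $n\in F_O$, choose $u_n\in V_n\ve_O$ with $u_nu_n^*=\ve_O$, and write $u_n^{-1}=u_n^*$. The space $V_{h'-h}\ve_O$ is spanned by $\ve_O\prod u_n^{k_n}$. Since $\gamma$ carries $\ve_O$ to $\tau^s(\ve_O)$ and $a_n^{-1}u_n$ to $b_n^{-1}\tau^s(u_n)$, the claim follows.

Let $\Delta$ be generated by the translations and all $\widetilde\gamma$ with $s=0$. It acts on the finite group $G/\gen{g^N}L$, and its suborbits define a twist $(\widetilde V_j)$ with $\widetilde V_j\supseteq V_j$. The map $\widetilde\gamma$ fixes $e$, acts on $T$ as $\gamma$, and acts on $g^nT$ as $t\mapsto b_n\gamma(a_n^{-1}t)$. So $\widetilde V_0=\cB$, and $\widetilde V_n=V_n$ for every level $n$. Hence the two twists have the same groups $F_O$, and they coincide by Lemma~\ref{twist}(1).

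Multiplying a single coset $g^jT\neq T$ by an element of $L$ is a local translation. Thus the stabilizer of $e$ in $\aut(\cA)$ is transitive on every set $g^jX_j$, $j\neq0$. In the reversing case, a map $\widetilde\gamma$ with $s=1$ interchanges $g^jX_j$ and $g^{-j}X_{-j}$. Transitivity on the basic sets inside $T$ is a part of ampleness.
\end{proof}

\begin{lemm}\label{pass}
An ample set passes every ordinary level. It also passes a level which is affine modulo its radical $M$, provided that all its members induce group automorphisms of $T/M$.
\end{lemm}

\begin{proof}
Note that $\tau$ fixes $\un M$, because $V_n$ and $V_{-n}$ have the same radical. Let $V_n=a\un M\cB$. Then $\tau^s(a\un M)=b\un M$ for some $b$, and $(a,bm)$ is an $n$-shift for every compatible pair $(\gamma,s)$ and every $m\in M$. This gives the first assertion. The second one follows from (A1) and (A2).
\end{proof}

\begin{lemm}\label{box}
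If $C_r\times T$ is a Schur group for some odd prime $r$, then the set of all compatible pairs is ample. If, in addition, all levels are ordinary, then $\cA$ is schurian.
\end{lemm}

\begin{proof}
Let $C_r=\gen c$. Take the basic sets of $\cA_T$ and the sets $c^iY\cup c^{-i}\tau(Y)$, where $c^i\neq e$ and $Y\subseteq T$ is a class of $\cB$. If $\cA$ is not reversing, take $c^iY$ instead. Since $\cA_{T/L}=\cB^\tau$, these sets define a generalized wreath product over $C_r\times T$, and it is schurian. An automorphism fixing $e$ acts on the quotient $C_r$ as $\pm1$ and preserves the relation defined by the basic set containing $c$. So modulo $L$ it has the form $c^it\mapsto c^{(-1)^si}\gamma(t)$, where $\gamma$ is its restriction to $T$. These pairs $(\gamma,s)$ are compatible and form an ample set. The last assertion follows from Lemma~\ref{pass} and Proposition~\ref{crit}.
\end{proof}

\section{Twists over cyclic groups}

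Throughout this section, $T$ is a finite cyclic group, and $V$ is an \emph{exceptional twist with trivial radical} of an $S$-ring $\cB$ over $T$. Thus no $V$-set is a singleton.

\begin{lemm}\label{ppower}
Let $|T|=\ell^k$ for a prime $\ell$, and suppose that $\ell=2$ or $V$ is an $\ell$-twist. Then $\ell=2$, the subgroup $Z$ of order $\ell$ is a $\cB$-subgroup, and there is a class $\{a,ad\}$ such that $|d|\geq4$ and $\cB$ is $Z$-invariant outside $\gen d$.
\end{lemm}

\begin{proof}
Let $\chi$ be a faithful character with $\chi(T)=\gen\zeta$. It annihilates a rational element of $\CC T$ exactly when this element is $Z$-invariant. It maps the rational elements of $\cB$ onto a field $F$. As $VV^*\subseteq\cB$, it maps those of $V$ onto $\xi F$ for some $\xi\neq0$, and $\xi^N\in F$ for a period $N$. So $\sigma\mapsto\sigma(\xi)/\xi$ is a cocycle of the Galois group of $\QQ(\zeta)/F$ with values in $\gen\zeta$. If it is a coboundary, then $\xi F$ meets $\gen\zeta$.

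For a cyclic group $\gen m$ of units modulo $\ell^k$, the order of $H^1(\gen m,\gen\zeta)$ is the index of the norms in the fixed points. This index is $1$ if $\ell$ is odd. For $\ell=2$ and $k\geq2$, it is $1$ if $m\equiv1\pmod4$ or $m=2^{k-1}-1$, and it is $2$ if $m=-1$. In the last case, the nontrivial class comes from $1+\zeta$. For $\ell=2$ and $k\geq2$, we apply this first to $\QQ(\zeta)/F(i)$ and then to $F(i)/F$, noting that $F(i)=\QQ(\chi(d))$ for some $d$ with $|d|\geq4$. In all cases we find that, after a shift, $V$ contains $\un Y+w$, where $w$ is $Z$-invariant and either $Y=\{e\}$, or $\ell=2$ and $Y=\{e,d\}$.

If $Z$ is a $\cB$-subgroup, then $\un Y(1-\ve_Z)\in V$, so $Y$ is a $V$-set. Hence $Y=\{e,d\}$. The inclusion $F\subseteq\QQ(\chi(d))$ gives the last assertion.

Assume that $Z$ is not a $\cB$-subgroup, and let $S$ be the least nontrivial one. By Lemma~\ref{pgroup}, $F=\QQ$, and all characters nontrivial on $S$ agree on $\cB$. Let $X$ be the class containing $e$. Then $X\cap Z=\{e\}$ and $\chi(\un X)\in\chi(\un Y)\QQ$. So $X$ is the union of $Y$ and some $Z$-cosets. If $Y=\{e,d\}$, then $|d|=4$ and $X^{[2]}=Z$ is a $V_2$-set, so $Z$ is a $\cB$-subgroup. Therefore $Y=\{e\}$, and $|\chi'(\un X)|=1$ for every $\chi'$ nontrivial on $S$. Let $X$ meet $j$ cosets of $S$ in $f$ points each. Parseval's identity for $\un X(1-\ve_S)$ gives $jf(|S|-f)=|S|-1$. So $X$ or $S\setminus X$ is a singleton $V$-set, a contradiction.
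\end{proof}

\begin{lemm}\label{two}
Let $T=R\times P$, where $|R|=\ell$ and $|P|=p$ are distinct primes, and let $V$ be an $\ell$-twist. Then $\cB$ is dense, $R$ is a class, no other class is $R$-invariant, and $p\neq2$.
\end{lemm}

\begin{proof}
By Lemma~\ref{twist}(5), $R$ is a $\cB$-subgroup and a $V$-set. It is a class by Lemma~\ref{ppower} applied to the restriction. Let $X$ be a class which is not $R$-invariant. Then $X^{\gen\ell}$ generates $P$, so $P$ is a $\cB$-subgroup. The images of $X$ under the multipliers of $P$ split every coset $Ry\neq R$. If $p=2$, then $P$ is thin and $Ry$ is a class, a contradiction.
\end{proof}

\begin{lemm}\label{fourp}
Let $T=D\times P$, where $D=\gen d\cong C_4$ and $|P|=p$ is an odd prime, and let $V$ be an $\ell$-twist. Then $\ell=2$, and $Z=\gen z$, $z=d^2$, is a $\cB$-subgroup.
\end{lemm}

\begin{proof}
Fix a class $X$ which is not $Z$-invariant. By Lemma~\ref{twist}(3), $\ell\in\{2,p\}$.

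Assume that $\ell=p$. The multiplier $\iota$ which inverts $D$ and fixes $P$ permutes the classes. Let $K$ be the largest $\cB$-subgroup of $ZP$. The $V$-set $X^{\gen2}\subseteq ZP$ lies in a coset of $K$, so this coset is a $V$-set and $K\neq1$.

If $K=Z$, then $X$ meets each $Z$-coset at most once and $X^{\gen2}$ is a $Z$-coset. So $X=\{x,xd\}$ for some $x$. Then $\iota$ fixes a point of $X$ but does not fix $X$, which is impossible.

If $K=ZP$, then the restriction of $V$ to $ZP$ is ordinary by Lemmas~\ref{ppower} and~\ref{two}, and so has nontrivial radical. If this radical contained $Z$, then $X$ would lie outside $ZP$, and the $V$-set $X^{\gen2}\subseteq zP$ would not be $Z$-invariant. So the radical is $P$, and $P$ is a class. If $K=P$, then $P$ is a $V$-set by Lemma~\ref{twist}(3) for $T/P$, and it is a class by Lemma~\ref{ppower}.

Thus $P$ is a class. Let $Y$ be a class which is not $P$-invariant. Its projection $Y_D=Y^{\gen p}$ generates a $\cB$-subgroup $H\leq D$. As $P$ is a class, $Y$ projects onto $HP/H$. So $p$ divides $|Y|$, and hence $p$ divides $|Y_D|$. Therefore $p=3$ and $Y_D=D\setminus\{e\}$. Now $Y$ meets $zP$, so $\iota$ fixes $Y$. The sets $\{x\in D:xy\in Y\}$, $y\in P$, are $\iota$-invariant subsets of $D\setminus\{e\}$ of equal size, and so they coincide. This contradicts the choice of $Y$.

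So $\ell=2$. Assume that $Z$ is not a $\cB$-subgroup. By Lemma~\ref{twist}(5), $D$ is a $\cB$-subgroup and a $V$-set, and it is a class by Lemma~\ref{ppower}. If $P$ were not a $\cB$-subgroup, then $V$ would be $D$-invariant by Lemma~\ref{sylow}(2) for $\cC$. Hence $P$ is a $\cB$-subgroup, and $X$ projects onto $D$. The nonempty sets $\{x\in D:xy\in X\}$, $y\in P\setminus\{e\}$, have equal size, and they are equal or disjoint by Lemma~\ref{twist}(3). So they partition $D$ and contain no $Z$-coset. Then $X^{[2]}P=ZP$ is a $V_2$-set. Hence $ZP$ and $Z=ZP\cap D$ are $\cB$-subgroups, a contradiction.
\end{proof}

\begin{lemm}\label{affcyc}
Let $|T|$ be $4$, a product of two distinct primes, or $4p$ with $p$ an odd prime. If $\cB$ is dense and $V$ is an $\ell$-twist, then $V$ is affine.
\end{lemm}

\begin{proof}
Let $\ve\in\cB$ be the idempotent of the faithful characters. Let $W$ be the least $\cB$-submodule of $V$ which contains $\un T$ and $V\ve$ and is closed under $\circ$. We first show that $W=V$.

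For $|T|=4$, this is clear from Lemma~\ref{ppower}. In the situation of Lemma~\ref{two}, $V_{T/P}$ has one class. So $\un X(1-\ve_R)\in V\ve$ for every class $X\neq R$, whence $\un X\in W$.

In the situation of Lemma~\ref{fourp}, $D$ is a $V$-set. If a class $Y\subseteq D$ is not $Z$-invariant, then it is the set on which $\un Y(1-z)(1-\ve_P)\in V\ve$ has its largest coefficient. Hence $V(1-z)\ve_P\subseteq W$. So $V(1-z)\subseteq W$, and $W$ contains every class which is not $Z$-invariant. There is such a class $X$ outside $D$, because $YP$ is a $V$-set together with $Y$. By Lemma~\ref{twist}(1), it remains to check that $\chi(\un X)\neq0$ whenever $\chi(z)=1$ and $\chi(V)\neq0$. This is clear for $\chi$ of order $1$ or $p$. If $\chi$ has even order, then $V_{T/Z}$ has trivial radical. So it is a translate of $\cB_{T/Z}$ or is described by Lemma~\ref{two}. In both cases the image of $X$ contains no coset of $D/Z$, which settles the order $2p$. The order $2$ occurs only in the first case, and then $X$ lies in one coset of $ZP$. Thus $W=V$.

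Let $\theta$ be as in (A1) with $\mu=1$, and let $\chi$ be faithful. By Lemma~\ref{twist}(1), $\chi(\theta(v))=\eta\chi(v)$ for all $v\in V$, where $\eta\in\QQ(\chi(T))$ and $\eta^{|c|}=1$. Since $\ell$ divides $|T|$, we have $\eta=\chi(b)$ for an $\ell$-element $b$. By Galois conjugation, $\theta(v)=bv$ on $V\ve$, and hence on $W=V$. The twist $\widetilde V$ from Subsection~3.2 satisfies $\widetilde V\ve=V\ve$. So $\widetilde V=V$ by the first part of the proof applied to $\widetilde V$.
\end{proof}

\begin{lemm}\label{twiceodd}
Let $T=R\times T'$, where $R=\gen r\cong C_2$ and $|T'|$ is $p^k$ or $pq$ for distinct odd primes $p$, $q$. If $V$ is a $2$-twist, then one of the following statements holds.
\begin{enumerate}
\tm{1} $R$ is a class. There are an $S$-ring $\cB'$ over the largest $\cB$-subgroup $H$ of $T'$ and an algebraic involution $\sigma$ of $\cB'$ with $(\cB')^\sigma=\cB_H$ such that the classes inside $HR$ are the sets $Y\cup r\sigma(Y)$, where $Y$ is a basic set of $\cB'$. The classes outside $HR$ are basic sets of $\cB$.
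\tm{2} $T'=T_p\times T_q$ for $\cB$-subgroups of orders $p$ and $q$, the set $rT'$ is basic in $\cB$, and, up to a shift, $V=\un{T_q}\cB_{T'}+r\un{T_p}\cB_{T'}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Some multiplier inverts $c$ and fixes $T$ pointwise. So $V_{-1}=V$ and $VV\subseteq\cB$. Write each class as $X=X_0\cup rX_1$ with $X_0,X_1\subseteq T'$. By Lemma~\ref{twist}(4), $X_0$ and $X_1$ coincide outside $H$.

\smallskip
\noindent\textbf{Case 1: $R$ is a $\cB$-subgroup.} We have $V(1-r)=V^-(1-r)$, where $V^-\subseteq\CC H$ is spanned by the elements $u=\un{X_0}-\un{X_1}$. The nonzero ones among these elements are equal up to sign or have disjoint supports. Let $M\leq T'$ be the radical of $V_{T/R}$. The support of a nonzero $u$ is $M$-invariant, so $M\leq H$ and $M$ is a $\cB$-subgroup. The element $u\un M\in V^-$ has odd coefficients on this support and vanishes elsewhere. So it is a nonzero multiple of $u$. Hence $M\leq\rad(V)=1$. Therefore $V_{T/R}=\cB_{T/R}$, and $R$ is a class.

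For both the usual and the coefficientwise product, $\cB_HV^-\subseteq V^-$ and $V^-V^-\subseteq\cB_H$. If $0\neq v\in\cB_H\cap V^-$, then $e$ enters $vv^*\in V^-$, which is impossible. So $\cB'=\cB_H\oplus V^-$ is an $S$-ring. Let $\sigma$ act as $1$ on $\cB_H$ and as $-1$ on $V^-$. Then (1) holds.

\smallskip
\noindent\textbf{Case 2: $R$ is not a $\cB$-subgroup and $|T'|=p^k$.} Let $Z\leq T'$ have order $p$. By Lemma~\ref{sylow}, $\cB$ is $Z$-invariant outside $T'$. As $\un X^2\in\cB$, a faithful character of $T'$ annihilates $\un{X_0}\cdot\un{X_1}$. So $X_0$ or $X_1$ is $Z$-invariant. After a shift, there is a class $X$ for which $X_1$ is $Z$-invariant and $X_0$ is not. Then $X^{\gen p}$ is a nonempty $V$-set in $T'$, and so it lies in $H$. Hence $H$ is a $V$-set, and $H\geq Z$. Since $X_0\setminus H=X_1\setminus H$ is $Z$-invariant, $X$ meets $H$ and so lies in $H$. Thus the restriction of $V$ to $H$ has trivial radical. It has a singleton by Lemma~\ref{twist}(3), a contradiction.

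\smallskip
\noindent\textbf{Case 3: $R$ is not a $\cB$-subgroup and $|T'|=pq$.} Lemma~\ref{twist}(5) gives $V$-sets $a_1H_1$ and $a_2H_2$, where $a_1,a_2\in R$, and $H_1\leq RT_q$, $H_2\leq RT_p$ are nontrivial $\cB$-subgroups. As $H_1\cap H_2=1$, these cosets must be disjoint. So $H_1=T_q$, $H_2=T_p$, and $a_1\neq a_2$. By the maximality of $H_1$ and $H_2$, no proper $\cB$-subgroup contains $R$. Now (2) follows from Lemma~\ref{sylow}(3) and from Lemma~\ref{twist}(3) applied to the two cosets of $T'$.
\end{proof}

\section{Twists over $E_9$, $E_8$, and $E_{16}$}

\begin{lemm}\label{parity}
Let $V$ be an $\ell$-twist over an elementary abelian $\ell$-group, $\ell\in\{2,3\}$. If the size of some class is prime to $\ell$, then $V$ is a translate of $\cB$.
\end{lemm}

\begin{proof}
Shift so that the product of the elements of this class $X$ is $e$. Then $\chi(\un X)\equiv|X|$ for all $\chi$, modulo $4$ if $\ell=2$ and modulo $3$ if $\ell=3$. By Lemma~\ref{twist}(1), the values $\chi(\un X)$, $\chi\in O$, differ by $\ell$th roots of unity. So they are equal. Thus $\un X$ is an invertible element of $\cB$, and $V=\cB$.
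\end{proof}

In particular, every $2$-twist over $E_4$ is ordinary.

\begin{lemm}\label{e9}
An exceptional $3$-twist $V$ over $T=E_9$ has trivial radical and is affine. Moreover, $\cB$ is $Z$-invariant outside a thin subgroup $Z$ of order $3$.
\end{lemm}

\begin{proof}
The radical is trivial by Lemma~\ref{ppower}. By Lemma~\ref{parity}, some class $X$ has size $3$. If $X$ were a coset, then all classes would be invariant under its subgroup. So in suitable affine coordinates $X=\{(x,\kappa x^2):x\in\FF_3\}$ with $\kappa\neq0$. Let $z=(0,1)$ and $Z=\gen z$. A direct computation gives
\begin{equation}\label{parab}
\un X\,\un X^*=3+\un{T\setminus Z},\qquad \un X^2=\un{X'}+2z^{-\kappa}\un{X'},\quad\text{where } X'=X^{-1}.
\end{equation}
Thus $X'$ and $z^{-\kappa}X'$ are $V_2$-sets, and $3z^{-\kappa}+\un{T\setminus Z}\in\cB$. So $Z$ is thin, and the classes of $V$ are $X$, $zX$, $z^2X$. None of the six characters nontrivial on $Z$ vanishes on $V$, and $\dim V=3$. Hence they form two sets $O$, and $\cB$ is $Z$-invariant outside $Z$.

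Let $\theta$ be as in (A1) with $\mu=1$. By Eq.~\eqref{parab}, $\theta(X)$ is the graph of a quadratic polynomial with the same leading coefficient $\kappa$. So it is a translate of $X$, and (A1) holds. Also $\widetilde V=V$, as both twists have three classes.
\end{proof}

\begin{lemm}\label{e8}
An exceptional $2$-twist $V$ over $T=E_8$ is affine and has one of the following types:
\begin{enumerate}
\tm{$\alpha$} there is a thin subgroup $Z_1\times Z_2\cong E_4$, one of whose cosets is partitioned into $Z_1$-cosets and the other into $Z_2$-cosets;
\tm{$\beta$} $\cB$ is $Z$-invariant outside a $\cB$-subgroup $Z$ of order $2$, and there are two classes, each satisfying $\un X^2=4+2\un{T\setminus Z}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The radical is trivial, and all classes have even size. Suppose that some class is a coset of a group $Z_1$ of order $2$. A class which is not $Z_1$-invariant maps injectively to a proper subset of $T/Z_1$. So it is a coset of another group $Z_2$ of order $2$, and we have type ($\alpha$).

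Otherwise, there are two classes, and each consists of four affinely independent points. Such a set $X$ satisfies the equation in ($\beta$), where $Z$ is generated by the product of its elements. The sets satisfying this equation are the eight translates of $X$. As $\dim V=2$, the characters nontrivial on $Z$ form one set $O$. So we have type ($\beta$).

Let $\theta$ be as in (A1) with $\mu=1$. In type ($\beta$), $\theta(X)$ is a translate of $X$. In type ($\alpha$), $\theta$ is determined by the images of a $Z_1$-coset and of a $Z_2$-coset disjoint from it, and $T$ is transitive on such pairs. Finally, $\cB$ determines the type, so $\widetilde V=V$.
\end{proof}

Call an $S$-ring over an elementary abelian $2$-group \emph{linear} if it is cyclotomic and every algebraic isomorphism from it to an $S$-ring over the same group is induced by a group automorphism. This property is preserved by duality.

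\begin{lemm}\label{lin}
Let $\cD$ be an $S$-ring over an elementary abelian $2$-group $E$, and $U$ a $\cD$-subgroup of index $2$. Suppose that the twist $V$ of $\cD_U$ given by the basic sets outside $U$ is ordinary or satisfies $|U/\rad(V)|\leq8$. Then:
\begin{enumerate}
\tm{1} every $K$ with $\cD_U=\cyc(K)$ is the restriction to $U$ of a group $K'$ with $\cD=\cyc(K')$;
\tm{2} if $\cD_U$ is linear, then so is $\cD$.
\end{enumerate}
Consequently, all $S$-rings over $E_4$ and $E_8$ are linear, and so is every $S$-ring $\cD$ over $E_{16}$ with a $\cD$-subgroup of order or index $2$.
\end{lemm}

\begin{proof}
The twist is affine by Lemma~\ref{e8}. Let $c\in E\setminus U$. A map $t\mapsto b\mu(t)$ corresponds to the automorphism of $E$ which extends $\mu$ and takes $c$ to $cb$. This gives (1) and (2). The last assertion follows by induction and duality, since primitive $S$-rings over $E_4$ and $E_8$ are trivial (see~\cite[Lemma~4.1]{Ry2}).
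\end{proof}

Over a group of exponent $2$ we have $V^*=V$. So every twist gives an $S$-ring $\cB+cV$ with $c^2=e$.

\begin{lemm}\label{e16}
Let $V$ be an exceptional $2$-twist with trivial radical over $T=E_{16}$. Then the $S$-ring $\cD=\cB+cV$ over $E=\gen c\times T$ is linear.
\end{lemm}

\begin{proof}
All classes of $V$ have even size.

\smallskip
\noindent\textbf{Case 1: a coset of a subgroup $T_0$ of order $8$ is a $V$-set.} Then $E/T_0$ is thin, and its nontrivial cosets give three twists $W_1,W_2,W_3$ of $\cB_{T_0}$. By Lemma~\ref{lin}, it suffices to find a $\cD$-subgroup $U$ of index $2$ with two properties: $U$ itself has a $\cD$-subgroup of index $2$, and the twist outside $U$ has a singleton or a nontrivial radical. Considering the three subgroups between $T_0$ and $E$, we may therefore assume that no $W_i$ has a singleton and that the radicals of the $W_i$ intersect pairwise trivially.

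Suppose that $W_1$ has type ($\beta$). Then $\cB_{T_0}$ has a unique minimal nontrivial subgroup. So $W_2$, say, has trivial radical, and hence type ($\beta$). The product of a class of $W_1$ and a class of $W_2$ is a translate of $4+2\un{T_0\setminus Z}$. So $W_3$ has a singleton, a contradiction.

At most one of the radicals has order greater than $2$. So we may assume that each of $W_1$, $W_2$ has type ($\alpha$) or is ordinary with radical of order $2$. If one of them has type ($\alpha$), let $S$ be its thin subgroup of order $4$; this is the largest thin subgroup of $T_0$. Otherwise, let $S$ be the product of the two radicals. In both cases $S$ is thin, and $W_1$, $W_2$ contain cosets of $S$. So $E/S$ is thin, and the basic set of $x\in E$ is a coset $xS_x$ with $S_x\leq S$.

If $S_x=1$ for some $x\notin S$, take any $U\geq S$ of index $2$ missing $x$. Otherwise, consider the subgroups $\{x:\chi(S_x)=1\}$ for the three nontrivial characters $\chi$ of $S$. Any two of them meet in $S$. So two of them, say those for $\chi$ and $\chi'$, have order at most $2|S|$ and lie in a common subgroup $U$ of index $2$. Then $\ker(\chi\chi')\leq S_x$ for all $x\notin U$, as required.

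\smallskip
\noindent\textbf{Case 2: Case 1 fails, but some class lies in a coset of a proper subgroup.} By Lemma~\ref{twist}(2), after a shift there is a subgroup $K$ of order $2$ or $4$ which is a $V$-set. Moreover, $\cB_{T/K}$ has no subgroup of index $2$. If $|K|=2$ and $\cB_{T/K}$ is trivial, then $T\setminus K$ is a class by parity, and $\rad(V)\neq1$. So we may assume that $|K|=4$, and then $\cB_{T/K}$ is trivial.

As $\rad(V)=1$, the set $T\setminus K$ splits into two classes of size $6$. Either of them, say $X$, meets the three cosets of $K$ in pairs $\{x_i,x_iz_i\}$. For every basic set $Y\subseteq K$ of $\cB$, the number $|X\cap xY|$ is constant on $X$, and $\un X^2\circ\un K=6+2(z_1+z_2+z_3)$. So the $z_i$ are all equal or form a basic set of size $3$. If they all equal $z$, then $V_{T/\gen z}$ has a singleton by Lemma~\ref{parity}. It lies in $K/\gen z$, and so $z\in\rad(V)$, a contradiction.

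Thus the $z_i$ are distinct, $K$ is a class, and $X$ is a difference set. So $\dim\cB=\dim V=3$. We can identify $T$ with $\FF_4^2$ so that
$$K=\{(0,y)\},\qquad X=\{(x,y):x\neq0,~\tr(x^2y)=\kappa(x)\}$$
for some $\kappa\colon\FF_4\setminus\{0\}\to\FF_2$. The maps $(x,y)\mapsto(x,y+ax+b)$ are transitive on the eight functions $\kappa$. So the pair $(K,X)$ is unique up to an affine bijection.

\smallskip
\noindent\textbf{Case 3: every class spans $T$ affinely.} The class sizes are $8,8$ or $6,10$. The nontrivial characters not vanishing on $V$ form one set $O$, which generates the character group. For a class $X$, we have $\chi(\un X)=\pm f$ on $O$, where $f$ is an integer and $|O|f^2=|X|(16-|X|)$. If $|X|=8$, then $O$ is a basis, and $\un X$ has five distinct coefficients, which is absurd. So $|O|=15$, $\cB$ is trivial, and the class of size $6$ is a difference set. Its points satisfy exactly one affine relation. This relation involves all six of them, because no difference occurs four times. Hence this class is unique up to an affine bijection.

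\smallskip
In Cases~2 and~3, the uniqueness shows that every algebraic isomorphism is induced by a group automorphism. It also shows that $\cD$ is cyclotomic. Indeed, let $E=\FF_2^6/\gen{(1,\ldots,1)}$, and let $T$ consist of the vectors of even weight. The groups $\sym(2)\wr\sym(3)$ and $\sym(6)$ give twists with trivial radical and class sizes $4,6,6$ and $6,10$, respectively.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Let $\cA$ be an $S$-ring over $G=\gen g\times T$. We use the notation of Lemma~\ref{period}. If $T$ is cyclic, then $\tau$ fixes every $\cB$-subgroup, so $\cB$ and $\cA_{T/L}$ have the same subgroups.

\subsection{The groups $E_9$ and $E_{16}$}

The groups $C_3\times E_9$ and $C_3\times E_{16}$ are Schur groups. So by Lemma~\ref{box}, we may assume that there is an exceptional level.

Let $T=E_9$. By Lemma~\ref{e9}, $L=1$ and $\cB$ is the wreath product of the group ring of $C_3$ and an $S$-ring over $C_3$. Hence $\cB$ is cyclotomic, and $\tau$ is induced by a group automorphism. So the compatible pairs with $\gamma\in\aut(T)$ form an ample set. It passes all levels by Lemmas~\ref{pass} and~\ref{e9}.

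Let $T=E_{16}$, and let $\Gamma$ consist of the compatible pairs with $\gamma\in\aut(T)$. Levels with nontrivial radical are affine by Lemma~\ref{e8}.

Suppose that an exceptional level $n$ has trivial radical. Then $L=1$. The space $V_{2n}\supseteq V_nV_n^*$ contains an idempotent whose largest coefficient occurs only at $e$. So all levels divisible by $2n$ are ordinary, and therefore $n$ is the only such level. Since $\tau$ commutes with $*$, it is an algebraic automorphism of $\cB+cV_n$. By Lemma~\ref{e16}, $\Gamma$ is ample and passes $n$.

Otherwise, an exceptional level has radical $M$ of order $2$, and $L\leq M$. By Lemma~\ref{lin}, $\cB$ is linear. So $\cA_{T/L}=\cyc(K)$, where $K$ consists of the group automorphisms inducing $1$ or $\tau$ on $\cB$. If $L=1$, this means that $\Gamma$ is ample. If $L=M$, then by the dual of Lemma~\ref{lin}(1), $K$ is induced by a group $K'$ with $\cA_T=\cyc(K')$. So $\Gamma$ is again ample.

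In all cases, $\cA$ is schurian by Lemma~\ref{pass} and Proposition~\ref{crit}.

\subsection{The groups $C_{2^k}$}

The next lemma and Lemma~\ref{glue} prove the theorem for $T=C_{2^k}$ by induction on $k$. The case $k=0$ is clear.

\begin{lemm}\label{cover}
Let $T$ be a nontrivial cyclic $2$-group, and let $\cA$ be an $S$-ring over $G=T$ or $G=\gen g\times T$. Let $S$ be the least nontrivial $\cA$-subgroup of $T$, and let $U$ be generated by $S$ and the basic sets which are not $S$-invariant. Then $\cA_U$ is schurian and, for some $x\in U/S$, only the identity automorphism of $\cA_{U/S}$ fixes $e$ and $x$.
\end{lemm}

\begin{proof}
We may assume that $G=U$. If $G$ is finite, apply Lemma~\ref{pgroup} and take a generator for $x$. Let $G$ be infinite. Then $L=1$. By Lemma~\ref{pgroup}, the characters nontrivial on $S$ are Galois conjugate or lie in one set $O$. So they have a common group $F_O=n\ZZ$, and $V_n$ has trivial radical. By Lemma~\ref{ppower}, $V_n$ has a class $Y=\{a\}$ or $Y=\{a,ad\}$. For $j\geq0$,
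$$V_{jn}(1-\ve_S)=\un Y^j\cB(1-\ve_S).$$
As $G=U$, we conclude that $n=1$, and we may assume that $a=e$. It also follows that $T=\gen d$ in the second case. In the first case, $T$ is generated by $S$ and the basic sets of $\cB$ which are not $S$-invariant.

Let $Y=\{e\}$. Then $V_j=\cB$ for all $j$, and $\cA$ is schurian by Lemmas~\ref{finite} and~\ref{box}. Let $t$ generate $T/S$. An automorphism of $\cA_{G/S}$ fixing $e$ and $gt$ fixes every coset of $T/S$ and commutes with multiplication by $g$. It induces an automorphism of $\cB_{T/S}$ fixing $e$ and $t$. So it is the identity by Lemma~\ref{pgroup}.

Let $Y=\{e,d\}$, where $V_1$ has no singleton. Then $\{d,d^{-1}\}$ is a basic set of $\cB$, so $\cB=\cyc(\{\pm1\})$. The classes of $V_1$ are the sets $\{d^{-i},d^{i+1}\}$, and $\{d\}$ is a class of $V_2$. Hence the sets $g^jX_j$ are the orbits of the automorphism $\sigma\colon g\mapsto gd$, $d\mapsto d^{-1}$. In the reversing case, $\tau(Y)=\{b,bd^m\}$ with $m$ odd. The automorphism $g\mapsto g^{-1}b$, $d\mapsto d^m$ then induces $\tau$ on $\cB$, $V_1$, $V_2$, and so on all $V_j$. Thus $\cA$ is cyclotomic.

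Modulo $S$, the set $gY$ defines a cycle on $T\cup gT$. An automorphism of $\cA_{G/S}$ fixing $e$ and $g$ fixes this cycle pointwise and commutes with multiplication by $g^2d$. So it is the identity.
\end{proof}

\subsection{The groups $C_{2p^k}$ and $C_{2pq}$}

Let $T=R\times T'$, where $R=\gen r$ has order $2$. We start with a lemma on $T'$. The permutations $d_\omega$ in its proof are a variant of Muzychuk's generalized multipliers~\cite{Mu}. Elements of $S$-rings over sections of $T'$ are viewed as elements of $\CC T'$.

\begin{lemm}\label{digits}
Let $\cD_0$, $\cD_1$, $\cD_2$ be $S$-rings over $T'$, a $\cD_0$-section $S_1$, and a $\cD_1$-section $S_2$, respectively. Let $\tau$ act as an algebraic automorphism on $\cD_1$ and $\cD_2$, and $\sigma$ on $\cD_2$, with $\sigma^2=\tau^2=1$ and $\sigma\tau=\tau\sigma$. Suppose that $\cD_1^\tau=(\cD_0)_{S_1}$, that $\cD_2^\sigma=(\cD_1)_{S_2}$, and that the two actions of $\tau$ agree on the latter $S$-ring.

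For $s,f\in\{0,1\}$, let $\Gamma_{sf}$ consist of the automorphisms of $\cD_0$ which fix $e$, carry each $v\in\cD_1$ to $\tau^s(v)$, and carry each $v\in\cD_2$ to $\tau^s\sigma^f(v)$. Then all four sets are nonempty. Their union is transitive on the basic sets of $\cD_0$, the set $\Gamma_{00}\cup\Gamma_{01}$ on those of $\cD_1$, and $\Gamma_{00}$ on those of $\cD_2$. If $|T'|=pq$ and $\cD_0$ is dense, this remains true when only multipliers are allowed.
\end{lemm}

\begin{proof}
Let $T'=\ZZ/p^k\ZZ$, written additively, and let $\Omega$ be its group of units of order dividing $p-1$. Induction using Lemma~\ref{pgroup} gives the following description of an $S$-ring over $T'$. Some disjoint intervals $[a,b)$ with $b-a\geq2$ are \emph{gaps}, meaning that $p^aT'\setminus p^bT'$ is a basic set. If the valuation $i$ of $t\neq0$ is not in a gap, then the basic set of $t$ is $K_it+p^{j(i)}T'$, where $K_i\leq\Omega$ and $j(i)>i$. If $j(i)\geq i+2$, then $i+1$ is not in a gap, $K_{i+1}=K_i$, and $j(i+1)\geq j(i)$. In this situation, we put $i$ and $i+1$ in the same \emph{block}.

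An algebraic automorphism commutes with multipliers. So one of order at most $2$ multiplies the basic sets of valuation $i$ by an element of $\Omega$. The $S$-ring of its fixed elements has the same gaps and the same function $j$, and hence this element can be chosen constant on each block. It follows that the gaps and blocks of $\cD_1$ and $\cD_2$ are the traces of those of $\cD_0$.

Write $t=\sum t_ip^i$ with $t_i\in\Omega\cup\{0\}$. Consider the following permutations:
\begin{itemize}
\item for a gap, any permutation of the tuples $(t_a,\ldots,t_{b-1})$ fixing zero;
\item for $i$ outside the gaps, addition of $p^{j(i)}$ on one nonzero coset of $p^{i+1}T'$;
\item $d_\omega(t)=\sum\omega_it_ip^i$, where $\omega_i\in\Omega$ is constant on each block and equals $1$ on the gaps.
\end{itemize}
Those of the first two kinds lie in $\Gamma_{00}$. If $t-t'$ has valuation $i$ outside the gaps, then
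$$d_\omega(t)-d_\omega(t')\equiv\omega_i(t-t')\pmod{p^{j(i)}}.$$
So the condition $d_\omega\in\Gamma_{sf}$ is a separate condition for each block. It says that $\omega_i$ lies in the coset of $K_i$ prescribed by $s$ and $f$ in the last of $\cD_0$, $\cD_1$, $\cD_2$ whose section meets the block. As $s$ and $f$ vary, these cosets fill the group $K_i$ of $\cD_0$. For $s=0$ they fill that of $\cD_1$, and for $s=f=0$ that of $\cD_2$, whenever these groups are defined. This proves the lemma for $|T'|=p^k$.

Let $|T'|=pq$. If $\cD_0$ is primitive, then it is trivial, so are $\cD_1$ and $\cD_2$, and all permutations fixing $e$ can be used. If $\cD_0$ has exactly one proper nontrivial subgroup, then it is a wreath product by Lemma~\ref{sylow}. The argument above applies with two blocks and with the two coordinates as digits. If $\cD_0$ is dense, then by Lemma~\ref{dense} the argument applies with a single block and with the multipliers in place of the maps $d_\omega$.
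\end{proof}

Let $\cD$ be an $S$-ring over $J\times R$ with $|J|$ odd, and let $H$, $Q$ be as in Lemma~\ref{sylow}. The sets $X\cap J$, for basic sets $X$, span a module $\cD^\sharp$. By that lemma, $\cD^\sharp$ is the sum of $\cD_H$ and a copy of $\cD_{JR/QR}$ consisting of $Q$-invariant elements. So $\cD^\sharp$ is an $S$-ring and $\cD\subseteq\cD^\sharp\otimes\CC R$. Moreover, every algebraic automorphism of $\cD$ is the restriction of $\theta\otimes1$ for an algebraic automorphism $\theta$ of $\cD^\sharp$. Over a group of odd order, put $\cD^\sharp=\cD$.

The $S$-ring $\cD$ is $R$-invariant outside $HR$ and $Q$-invariant outside $J$. This gives two kinds of local translations; in the second kind we use only elements of prime power order. The list of basic sets in Lemma~\ref{sylow} shows the following.

\smallskip
\noindent$(\dagger)$ \emph{If some permutations $\gamma'$ of $J$ generate a group whose orbits are the basic sets of $\cD^\sharp$, then the maps $\gamma'\times1$ and these local translations generate a group whose orbits are the basic sets of $\cD$.}
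\smallskip

Now let $H$ and $Q$ be defined for $\cA_T$. An $\cA$-subgroup $M\leq T$ either contains $QR$ or lies in $H$. In the first case, the local translations are trivial modulo $M$. In the second case, the images of $H$ and $Q$ play the same roles over $T/M$. Hence the local translations give compatible pairs with $s=0$.

At most one level $n=N/2^j$ satisfies Lemma~\ref{twiceodd}(1) modulo its radical $M$. Indeed, for such a level, $V_{2n}\supseteq V_nV_n^*$ contains an idempotent whose largest coefficient occurs exactly on $M\leq T'$. So $M$ is a $V_k$-set whenever $2n$ divides $k$, whereas in Lemma~\ref{twiceodd}(1) no class lies in $T'$.

If such a level exists, let $\cD_2=\cB'$ and $\sigma$ be given by that lemma. The map $\tau$ commutes with the multiplier which identifies $V_n$ with $V_{-n}$. It also fixes the class $R$, since it preserves the Sylow $2$-subgroup of $\gen c\times T/M$. So $\tau$ induces an algebraic automorphism of $\cB'$ of order at most $2$ commuting with $\sigma$. If there is no such level, let $S_2$ be trivial.

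Apply Lemma~\ref{digits} with $\cD_0=(\cA_T)^\sharp$ and $\cD_1=\cB^\sharp$, taking $\tau=1$ and $s=0$ if $\cA$ is not reversing. Allow only multipliers if $|T'|=pq$ and $\cD_0$ is dense. Let $\Gamma$ consist of the pairs $(\gamma'\times1,s)$ with $\gamma'\in\Gamma_{sf}$ and of the local translations. By $(\dagger)$, $\Gamma$ is ample. It remains to check that $\Gamma$ passes every exceptional level $n=N/\ell^j$.

\smallskip
\noindent\textbf{Case 1: $\ell$ is odd.} Apply the operation $\sharp$ to the $S$-ring $\cC$ of this level. We obtain an $\ell$-twist $V^\sharp$ of $\cB^\sharp$ with $V_n\subseteq V^\sharp\otimes\CC R$. By Lemmas~\ref{ppower} and~\ref{two}, $V^\sharp$ is ordinary unless $|T'|=pq$, its radical is trivial, and $\cD_0$ is dense. In that case it is affine by Lemma~\ref{affcyc}, and all $\gamma'$ are multipliers. So, as in Lemma~\ref{pass}, the maps $\gamma'$ have shifts for $V^\sharp$, and those with $s=0$ are transitive on its classes. The same shifts serve $\gamma'\times1$ for $V_n$.

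By Lemma~\ref{sylow} for $\cC$, the module $V_n$ is $Q$-invariant outside $T'$ and $R$-invariant outside a coset $aHR$. So the two kinds of local translations have the $n$-shifts $(e,e)$ and $(a,a)$. Transitivity on the classes of $V_n$ follows as in $(\dagger)$ for $\cC$. If $R\leq\rad(V_n)$, one also uses the shift $(e,r)$ of the identity.

\smallskip
\noindent\textbf{Case 2: $\ell=2$ and Lemma~\ref{twiceodd}(1) holds modulo the radical.} The pair $(e,r^f)$ is an $n$-shift for $\gamma'\times1$ when $\gamma'\in\Gamma_{sf}$, and $(e,e)$ is an $n$-shift for the local translations. The sets $\Gamma_{00}$ and $\Gamma_{01}$ give transitivity on the classes $Y\cup r\sigma(Y)$. The classes outside $HR$ are $R$-invariant basic sets of a quotient of $\cB$, and $(\dagger)$ applies to them.

\smallskip
\noindent\textbf{Case 3: $\ell=2$ and Lemma~\ref{twiceodd}(2) holds.} Here $H=Q=T'$. The classes $T_q$ and $rT_p$ are cut out by the largest $\cC$-subgroups of orders prime to $p$ and to $q$. So $\tau$ fixes them, and $(e,e)$ is an $n$-shift for $\gamma'\times1$. The module $V_n$ is $T_p$-invariant outside one coset of $T'$ and $T_q$-invariant outside the other. So each local translation has the $n$-shift $(e,e)$ or $(r,r)$. The resulting maps are transitive on the classes, which have the form $T_qY$ or $rT_pY$ for basic sets $Y\subseteq T'$ of $\cB$.

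\smallskip
Thus $\cA$ is schurian by Proposition~\ref{crit}.

\subsection{The groups $C_{4p}$}

We use the notation $T=D\times P$ and $Z=\gen z$ of Lemma~\ref{fourp}. By Section~4, every exceptional level has $\ell=2$.

First, \emph{$\cA$ is schurian if every exceptional level has radical $P$}. Indeed, the set of all compatible pairs is ample by Lemmas~\ref{finite} and~\ref{box}. If there is an exceptional level, then $\cB_{T/P}=\cyc(\{\pm1\})$ by Lemma~\ref{ppower}. So every compatible pair induces a multiplier of $T/P$, and Lemmas~\ref{affcyc} and~\ref{pass} apply.

By Lemma~\ref{fourp}, this settles the situation where $Z$ is not an $\cA$-subgroup. From now on, let $Z$ be an $\cA$-subgroup.

\smallskip
\noindent\textbf{Case 1: $P$ is not an $\cA$-subgroup.} Let $U$ be generated by $Z$ and the basic sets which are not $Z$-invariant. We claim that $U\cap T\leq D$. By Lemma~\ref{sylow}(2), $\cA_T$ is $Z$-invariant outside $D$. This proves the claim if $Z\leq L$.

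Otherwise $L=1$, and $\cB(1-z)\subseteq\CC D$. So the characters nontrivial on $Z$ have a common group $F_O=m\ZZ$. For each level $n$, the space $V_n(1-z)$ is supported in one coset of $D$. This is clear for ordinary levels and follows from Lemma~\ref{sylow}(2) for $\cC$ when $\ell=2$. Multiplying over the levels in $m\ZZ$, we see that $V_m(1-z)$ is supported in a coset $aD$. So $U\leq\gen{g^ma}D$, as claimed.

The $S$-ring $\cA_{G/Z}$ is schurian by Subsection~6.3. Hence $\cA$ is schurian by Lemma~\ref{glue} and Lemma~\ref{cover} applied to $\cA_U$.

\smallskip
\noindent\textbf{Case 2: $\cA_T$ is dense.} By Lemma~\ref{dense}, the compatible multipliers form an ample set. It passes all levels by Lemmas~\ref{pass} and~\ref{affcyc}.

\smallskip
\noindent\textbf{Case 3: $P$ is an $\cA$-subgroup and $D$ is not.} By Lemma~\ref{two}, no exceptional level has radical $Z$. So we may assume that there is an exceptional level $n$ with trivial radical, and then $L=1$. The $S$-ring $\cB$ is $P$-invariant outside $ZP$. Let $\lambda$ be a nontrivial local translation for this pair of subgroups.

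Write multipliers as $(\alpha,m)\in\aut(D)\times\aut(P)$. By Lemma~\ref{dense}, $\cB_{T/P}=\cyc(K_D)$ and $\cB_P=\cyc(K_P)$. For each $s$, the compatible multipliers form a coset of $K_D\times K_P$.

Put $V=V_n$. By Lemma~\ref{twist}(5), we can shift $V$ and its image under $\tau^s$ so that $Z$ is a class fixed by $\tau^s$ and $V$ is $P$-invariant outside $ZP$. In particular, $\lambda$ has an $n$-shift. The module $V$ is determined by its restriction $V'$ to $ZP$ and by $V''=V_{T/P}$. Either $V'$ is exceptional or $V'=\un Z\cB_{ZP}$. Either $V''$ has the singletons $\{d\}$ and $\{d^{-1}\}$, or it is $Z$-invariant. Since $\rad(V)=1$, the first alternative holds for at least one of $V'$ and $V''$.

It follows that $V_{2n}$ has a singleton. For exceptional $V'$, use the idempotent in $V'V'^*\subseteq V'_2$, as in Subsection~6.3. If $V''$ has singletons, intersect the $V_2$-sets $d^2P$ and $Z$. Therefore $n$ is the only exceptional level with trivial radical.

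For a compatible multiplier $\mu=(\alpha,m)$, we need $b\in Z$ such that $\tau^s(v)=b\mu(v)$ on both $V'$ and $V''$. If $V'$ is ordinary, it imposes no condition on $b$. If it is exceptional, then by Lemma~\ref{affcyc} it determines $b$ in terms of $m$ and $s$, and both values of $b$ occur for $s=0$. If $V''$ is $Z$-invariant, it imposes no condition on $b$. Otherwise, $K_D=\{\pm1\}$, and $V''$ determines $b$ in such a way that replacing $\alpha$ by $-\alpha$ replaces $b$ by $bz$.

Let $\Gamma$ consist of $\lambda$ and the compatible multipliers for which $b$ exists. By the above, those with $s=0$ project onto $K_D$ and onto $K_P$, and $s=1$ occurs if $\cA$ is reversing. So $\Gamma$ is ample, and it passes all levels other than $n$ by Lemmas~\ref{pass} and~\ref{affcyc}. At the level $n$, transitivity inside $ZP$ follows from (A2) if $V'$ is exceptional. If $V'$ is ordinary, it follows because $(-1,1)$ acts on $ZP$ as multiplication by $z$. A class outside $ZP$ is a $P$-coset or equals $dZP$. In the latter case $V'$ is exceptional, and some $(1,m)$ has $b=z$. So these classes are orbits too, by the presence of $\lambda$.

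This completes the proof of Theorem~\ref{main1}.

\section{Proof of Theorem~\ref{main2}}

We use three constructions. The first adapts the proof of~\cite[Theorem~4.1]{EKP2}. The other two are lifted from the finite quotients $E_{p^2}\times E_{q^2}$ and $C_4\times E_4$, which are known not to be Schur groups~\cite{EKP2}.

\begin{lemm}\label{non1}
Let $T=T_1\times T_2$, where $|T_2|$ is $4$ or an odd prime, and $|T_1|\in\{pq,4q,8\}$ for odd primes $p$, $q$, possibly equal. Then $\gen g\times T$ is not a Schur group.
\end{lemm}

\begin{proof}
Choose $A\leq B<T_1$ such that $|B/A|\leq2$ and each of $|B|$, $|T_1/A|$ is $4$ or an odd prime. Put
$$H_1=B,\qquad H_2=T_1/A,\qquad H_3=T_2,\qquad H_4=\gen g.$$
Let $\sigma_i$ be the inversion of $H_i$ if $H_i$ is cyclic, and an automorphism of order $2$ otherwise. Choose them so that $\sigma_1$ preserves $A$ and $\sigma_2$ preserves $B/A$. The automorphisms of $\cyc(\gen{\sigma_i})$ fixing $e$ are $1$ and $\sigma_i$.

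Over $H_i\times H_j$, put $\cA_{ij}=\cyc(\gen{\sigma_i\times\sigma_j})$ for $(i,j)=(2,3),(1,4),(2,4)$, and put $\cA_{13}=\cyc(\gen{\sigma_1}\times\gen{\sigma_3})$. For $j=3,4$, the $S$-rings $\cA_{1j}$ and $\cA_{2j}$ agree on $B/A\times H_j$. Let $\cA_j$ be their generalized wreath product over $T_1\times H_j$. The $S$-rings $\cA_3$ and $\cA_4$ agree on $T_1$. Let $\cA$ be their generalized wreath product over $G=\gen g\times T$, so that $\cA_T=\cA_3$ and $\cA_{G/H_3}=\cA_4$.

An automorphism of $\cA$ fixing $e$ induces $\sigma_i^{s_i}$ on $H_i$, where $s_i\in\{0,1\}$. The $S$-rings $\cA_{14}$, $\cA_{24}$, $\cA_{23}$ force $s_1=s_4=s_2=s_3$. So the orbits in $H_1\times H_3$ have size at most $2$, whereas $\cA_{13}$ has a basic set of size $4$.
\end{proof}

\begin{lemm}\label{non2}
If $p\neq q$ are primes, then $G=\gen g\times C_q\times E_{p^2}$ is not a Schur group.
\end{lemm}

\begin{proof}
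Identify $E=E_{p^2}$ with $\FF_p^2$, and fix an epimorphism $G\to\FF_q^2$. For $h\in G$ with image $(x,y)$, let $E_h$ consist of all $(\xi,\eta)\in E$ such that
$$\xi=0\text{ if }x=0,\qquad \eta=0\text{ if }y=0,\qquad \xi+\eta=0\text{ if }x+y=0.$$
Then $E_{h^{-1}}=E_h$ and $E_{hh'}\leq E_hE_{h'}$. So the cosets $hE_h$ are the basic sets of an $S$-ring.

An automorphism fixing $e$ acts on each coset $hE$ as the translation by some $(\varphi_1,\varphi_2)$. Here $\varphi_1$ depends only on $x$, $\varphi_2$ only on $y$, and $\varphi_1+\varphi_2$ only on $x+y$, and $\varphi_1(0)=\varphi_2(0)=0$. Hence $\varphi_1=\varphi_2$ is a homomorphism $\FF_q\to\FF_p$, and so it is zero. Thus the stabilizer of $e$ is trivial, although some basic sets are not singletons.
\end{proof}

\begin{lemm}\label{non3}
The group $\gen g\times C_4\times C_2$ is not a Schur group.
\end{lemm}

\begin{proof}
Let $T=\gen a\times Z$, where $|a|=4$ and $Z=\gen z$ has order $2$. Put $X=\{z,a,a^2,a^3\}$. For even $n$, take the sets $\{g^n\}$, $\{g^nz\}$, and $g^na^iZ$, $i=1,2,3$. For odd $n$, take $g^nX$ and $g^nzX$. We have $\un X(1-z)=u(1-z)$, where $u=a+a^2+a^3-1$ satisfies $u^2=4$. So these sets define an $S$-ring.

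Suppose that an automorphism fixes $e$ and takes $gz$ to $ga$. It is trivial on $T/Z$ and acts on $gT/Z$ as multiplication by $a$. So shifting the columns of the circulant matrix with first row $(-1,1,1,1)$ by one step has the same effect as changing the signs of some rows and columns. Then the entrywise products of columns $0,1$ and of columns $1,2$ agree up to sign. But these products are $(-1,-1,1,1)$ and $(1,-1,-1,1)$. Hence the basic set $gX$ is not an orbit.
\end{proof}

Let $C_\infty\times T$ be a Schur group. By Lemma~\ref{local}, all its subgroups are Schur groups.

Suppose that $T$ is cyclic. By Lemma~\ref{non1}, $|T|$ is divisible by none of the numbers $p^2q$, $pqr$, $4p^2$, $4pq$, $8p$, where $p$, $q$, $r$ are distinct odd primes. So $|T|$ divides a number of the form $2^k$, $2p^k$, $4p$, or $2pq$.

Suppose that $T$ is not cyclic. Then it is a $p$-group by Lemma~\ref{non2}, and $p\leq3$ by Lemma~\ref{finite}. Lemma~\ref{non1} excludes the subgroups $E_{27}$, $C_9\times C_3$, and $E_{32}$, and Lemma~\ref{non3} excludes $C_4\times C_2$. So $T\cong E_9$ or $T$ embeds in $E_{16}$. This proves Theorem~\ref{main2}.

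\section{Proof of the classification}

By Lemma~\ref{local}, $G$ is a Schur group exactly when all its finitely generated subgroups are.

Let $G$ have rank one. By Theorems~\ref{main1} and~\ref{main2} and Lemma~\ref{local}, the condition says that every finite subgroup of $G$ embeds in a group from Theorem~\ref{main1}. This is Statement~(1), and the Corollary is a special case of it.

Let $G$ be an infinite torsion Schur group. By Lemma~\ref{finite}, it has finitely many nontrivial primary components, and each of them has finite rank. So $G$ is a direct product of finitely many finite cyclic and quasicyclic groups. The same lemma allows only one quasicyclic factor. Thus $G\cong K\times C_{p^\infty}$ with $K$ finite. Such a group is a Schur group if and only if $K\times C_{p^k}$ is a Schur group for all $k$. By Lemma~\ref{finite}, this happens exactly for the groups in Statements~(2)--(4).

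\begin{thebibliography}{99}

\bibitem{BBHMT} N.~Bastian, J.~Brewer, S.~Humphries, A.~Misseldine, and C.~Thompson, \emph{On Schur rings over infinite groups}, Algebr. Represent. Theory \textbf{23} (2020), 493--511; see also arXiv:1806.07010.

\bibitem{BM} N.~Bastian and A.~Misseldine, \emph{On Schur rings over infinite groups III}, arXiv:1906.09469.

\bibitem{CH} G.~Chen and J.~He, \emph{Schur rings over $\mathcal Z\times\mathcal Z_3$}, arXiv:2009.01443.

\bibitem{CHW} G.~Chen, J.~He, and Z.~Wu, \emph{Schur rings over free abelian group of rank two}, arXiv:2402.00383.

\bibitem{EKP1} S.~Evdokimov, I.~Kov\'acs, and I.~Ponomarenko, \emph{Characterization of cyclic Schur groups}, arXiv:1111.5216.

\bibitem{EKP2} S.~Evdokimov, I.~Kov\'acs, and I.~Ponomarenko, \emph{On schurity of finite abelian groups}, arXiv:1309.0989.

\bibitem{EP} S.~Evdokimov and I.~Ponomarenko, \emph{Schurity of $S$-rings over a cyclic group and generalized wreath product of permutation groups}, arXiv:1012.5393.

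\bibitem{LM} K.~H.~Leung and S.~L.~Ma, \emph{The structure of Schur rings over cyclic groups}, J. Pure Appl. Algebra \textbf{66} (1990), 287--302.

\bibitem{Mu} M.~Muzychuk, \emph{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. \textbf{88} (2004), 1--41.

\bibitem{MP} M.~Muzychuk and I.~Ponomarenko, \emph{On Schur $2$-groups}, arXiv:1503.02621.

\bibitem{PR} I.~Ponomarenko and G.~Ryabov, \emph{Abelian Schur groups of odd order}, arXiv:1710.10908.

\bibitem{Po} R.~P\"oschel, \emph{Untersuchungen von $S$-Ringen, insbesondere im Gruppenring von $p$-Gruppen}, Math. Nachr. \textbf{60} (1974), 1--27.

\bibitem{Ry0} G.~Ryabov, \emph{On Schur $p$-groups of odd order}, J. Algebra Appl. \textbf{16} (2017), 1750045.

\bibitem{Ry1} G.~Ryabov, \emph{Classification of abelian Schur groups I}, arXiv:2602.14215.

\bibitem{Ry2} G.~Ryabov, \emph{Classification of abelian Schur groups II}, arXiv:2605.18356.

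\bibitem{Wi} H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York--London, 1964.

\bibitem{Ziv} M.~Ziv-Av, \emph{Enumeration of Schur rings over small groups}, in: Computer Algebra in Scientific Computing, Lecture Notes in Comput. Sci. \textbf{8660} (2014), 491--500.

\end{thebibliography}

\end{document}
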